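\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{quest}[lemma]{Question}

\newcommand{\matR}{\mathbb{R}}
\newcommand{\matZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{On the geography of cusped hyperbolic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every pair of integers $(\chi,\sigma)$ with $\chi\geq 1$ and $|\sigma|\leq 2\chi$ occurs as the Euler characteristic and signature of an oriented cusped hyperbolic $4$--manifold. Infinitely many pairs outside this cone occur as well, among them $(2,6)$. The manifolds are assembled by hand from two pieces tessellated by ideal $24$--cells, and their signature is computed with a formula of Long and Reid.
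\end{abstract}

\maketitle

\section{Introduction}

In \cite{KRT}, Kolpakov, Riolo and Tschantz answer a question of Martelli \cite{M} by finding cusped hyperbolic $4$--manifolds of non-zero signature. They then ask for the ``geography'' of cusped hyperbolic $4$--manifolds, that is, for the possible values of the pair formed by the Euler characteristic $\chi$ and the signature $\sigma$. Our main result is that this set contains all the integer points of a cone, apart from its vertex:

\begin{thm}\label{thm:cone}
For all integers $n\geq 1$ and $s$ with $|s|\leq 2n$, there is a cusped hyperbolic $4$--manifold $M$ with $\chi(M)=n$ and $\sigma(M)=s$.
\end{thm}

Throughout, a \emph{cusped hyperbolic manifold} is connected, oriented, complete, non-compact and of finite volume. In dimension four it has $\chi\geq1$.

To our knowledge, the pairs recorded so far are $(n,0)$, due to Ratcliffe and Tschantz \cite{RT}, and $(mn,\pm n)$ with $m$ odd, which is the main theorem of \cite{KRT}. All of these satisfy $|\sigma|\leq\chi$, and those with $\sigma\neq0$ have $\chi\equiv\sigma \pmod 2$.

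One might hope that Theorem \ref{thm:cone} describes the whole geography. This is not the case:

\begin{thm}\label{thm:beyond}
For every integer $k\geq 0$, there are cusped hyperbolic $4$--manifolds with
$$(\chi,\sigma)=(8k+2,\,16k+6)\qquad\text{and}\qquad(\chi,\sigma)=(8k+4,\,16k+12).$$
\end{thm}

\subsection{Consequences and questions}

Following \cite{KRT}, we call $\alpha(M)=\sigma(M)/\chi(M)$ the \emph{slope} of $M$. It is proved there that $|\alpha(M)|<28.62869$ always holds, and the non-zero slopes obtained there are the numbers $1/m$ with $m$ odd. Theorem \ref{thm:cone} gives an interval.

\begin{cor}
Every rational number in $[-2,2]$ is the slope of infinitely many cusped hyperbolic $4$--manifolds.
\end{cor}

Together with the upper bound, it also shows that the number of signatures occurring with $\chi=n$ grows linearly in $n$.

Winkelnkemper's inequality $|\sigma|\leq\chi$ has been conjectured for closed aspherical $4$--manifolds, see \cite{JK}. Its analogue for cusped hyperbolic manifolds fails in every possible volume, including the minimal one.

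\begin{cor}
For every $n\geq1$, some cusped hyperbolic $4$--manifold with $\chi=n$ has slope $2$. Infinitely many have slope greater than $2$, and slope $3$ occurs with $\chi=2$ and with $\chi=4$.
\end{cor}

We do not determine the geography completely, and we do not improve the upper bound of \cite{KRT}. The supremum of the slopes is now known to lie between $3$ and $28.62869$. Our examples leave open the following questions.

\begin{quest}
Does every cusped hyperbolic $4$--manifold satisfy $|\sigma|\leq3\chi$?
\end{quest}

\begin{quest}
Is there a constant $c>2$ such that infinitely many cusped hyperbolic $4$--manifolds have slope at least $c$?
\end{quest}

\subsection{On the proof}

As in \cite{KRT}, we use the results of Long and Reid \cite{LR} and Ouyang \cite{O} to compute the signature as a signed count of ``quarter-twist'' cusps. The task is to fit many such cusps, all of the same sign, into a small volume.

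The manifolds of \cite{KRT} cover a single manifold found by computer. We glue manifolds with geodesic boundary instead. We start from the block $B$ of Kolpakov and Martelli \cite{KM}, which is made of four ideal $24$--cells. The method of following a cusp through the gluings, and the involution $\iota$ used below, also come from \cite{KM}. Symmetries of manifolds built from coloured polytopes, and regluings that change the cusps, were studied by Kolpakov and Slavich \cite{KS}.

Our contribution is a pair of quotients $Z$ and $Y$ of $B$, made of two $24$--cells and one $24$--cell respectively. They contain one positive quarter-twist cusp per cell. They can be joined in a row, and each junction can be adjusted to add any of $-2,\ldots,2$ to the signature. The cusps that run along the row end in Klein bottles and contribute nothing. This proves Theorem \ref{thm:cone}. If copies of $Z$ are arranged in a ring, these long cusps may become positive quarter-twist cusps too, which gives Theorem \ref{thm:beyond}.

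\subsection{Structure of the paper}

Section \ref{sec:prelim} recalls the signature formula and the block $B$, and explains how to find the sign of a cusp. Both theorems are proved in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Signature and cusps}

There are six closed orientable flat $3$--manifolds $F_1,\ldots,F_6$, with holonomy groups $1$, $\matZ/2$, $\matZ/3$, $\matZ/4$, $\matZ/6$ and $(\matZ/2)^2$ respectively. We need the following facts, see also \cite[Section 2.2]{KRT}.

\begin{thm}[Long--Reid \cite{LR}, Ouyang \cite{O}]\label{thm:LR}
If $S_1,\ldots,S_m$ are the cusp sections of a cusped hyperbolic $4$--manifold $M$, then $\sigma(M)=-\sum_i\eta(S_i)$. The eta invariant of an oriented flat $3$--manifold is independent of the flat metric and changes sign with the orientation. It is $0$ for $F_1$, $F_2$ and $F_6$, and $\pm1$ for $F_4$.
\end{thm}

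A \emph{tube} is a product $T\times[0,1]$ with $T$ a flat torus. A \emph{cap} is an orientable flat interval bundle over a Klein bottle; its boundary is one torus. A closed connected orientable flat $3$--manifold $S$ obtained by gluing tubes and caps along their boundaries is of one of two kinds.

If $S$ contains a cap, it is a chain of tubes with a cap at each end. Its holonomy group is then generated by two half-turns, so $S$ is $F_2$ or $F_6$. We give it \emph{weight} $0$.

Otherwise, $S$ is a mapping torus $T\times[0,1]/(p,1)\sim(\mu p,0)$. Orient $T$ so that the product orientation is that of $S$. In all our examples the linear part of $\mu$ is a rotation by $0$, $\pi$ or $\pm\pi/2$. In the first two cases $S$ is $F_1$ or $F_2$, and has weight $0$. In the last case $S$ is $F_4$. We then give it weight $\pm1$, and call it \emph{positive} or \emph{negative} accordingly.

In the positive case $\mu$ has a fixed point, so $(T,\mu)$ is similar to $\mathbb C/\matZ[i]$ with multiplication by $i$. Thus all positive sections are orientedly diffeomorphic, and the negative ones are their mirror images. Of the two conventions for orienting cusp sections, we fix the one for which a positive section contributes $+1$ in Theorem \ref{thm:LR}. For all the manifolds built below we then have
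\begin{equation}\label{eq:weights}
\sigma(M)=\text{the sum of the weights of the cusps of }M.
\end{equation}

\subsection{The block}

We recall the block of \cite[Section 1]{KM} in a notation suited to computations. Let $E=\{\pm e_1,\ldots,\pm e_4\}\subset\matR^4$. In the Klein model of radius $\sqrt2$, the points $\pm e_i\pm e_j$ with $i\neq j$ are the vertices of the ideal right-angled $24$--cell $P$. It is defined by the inequalities
$$p\cdot x\leq1\quad(x\in E),\qquad p\cdot w\leq2\quad(w\in\{\pm1\}^4).$$
We call the facet given by $w$ \emph{even} or \emph{odd} according to the number of minus signs in $w$. The volume of $P$ is $4\pi^2/3$. By the Gau\ss--Bonnet formula, a hyperbolic manifold tessellated by $n$ copies of $P$ has $\chi=n$.

Let $D=\langle a,b\rangle\cong(\matZ/2)^2$. The block is
$$B=(P\times D)/\!\sim,$$
where $(p,u)\sim(p,au)$ if $p$ lies in an even facet, and $(p,u)\sim(p,bu)$ if $p$ lies in an odd facet. It is an orientable hyperbolic $4$--manifold with eight totally geodesic boundary components $N_x$, $x\in E$. The component $N_x$ consists of the four copies of the facet $p\cdot x=1$.

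Let $K$ be the group of signed $4\times4$ permutation matrices. We write $\eps_i\in K$ for the sign change of the $i$-th coordinate, and $(ij)\in K$ for a transposition. An element of $K$ is \emph{even} or \emph{odd} according to its number of entries $-1$. Even elements preserve the parity of the facets, and odd elements reverse it. Accordingly, we form $G=D\rtimes K$, where even elements commute with $D$, and $ka=bk$, $kb=ak$ for odd $k$. The group $G$ acts isometrically on $B$ by
$$dk\cdot(p,u)=(kp,\;d\,kuk^{-1}),$$
and it acts on $E$ through $K$. The elements $a$ and $b$ reverse the orientation of $B$, and $k\in K$ preserves it if and only if $\det k=1$. The element $\iota=ab$ is central.

\begin{lemma}\label{lem:free}
If $1\neq d\in D$ and $i\neq j$, then $d\eps_i\eps_j$ is an involution of $B$ without fixed points.
\end{lemma}

\begin{proof}
It is an involution because $\eps_i\eps_j$ is even. If it fixes $(p,u)$, then $p_i=p_j=0$ and $(p,u)\sim(p,du)$, so $p\cdot w=2$ for some $w\in\{\pm1\}^4$. The other two coordinates of $p$ lie in $[-1,1]$, so both are $\pm1$. Thus $p$ is an ideal vertex, and not a point of $P$.
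\end{proof}

We use horospherical sections of equal size at all the vertices of $P$. Consider the vertex $x+y$, where $x=\pm e_i$ and $y=\pm e_j$. Let $\delta$ be the product of these two signs, let $l,m$ be the other two indices, and put $\Pi_{xy}=\langle e_l,e_m\rangle$. The section of $P$ at $x+y$ is a cube $Q\times[0,1]$, whose ends lie in the facets given by $x$ and $y$. We identify $Q$, equivariantly under $K$, with a square centred at the origin of $\Pi_{xy}$. Its sides in even facets are orthogonal to $e_l+\delta e_m$, and its sides in odd facets are orthogonal to $e_l-\delta e_m$.

In $B$, the four copies of this cube form a tube $T_{xy}\times[0,1]$ joining $N_x$ and $N_y$. The torus $T_{xy}=T_{yx}$ is the quotient of $\Pi_{xy}$ by the translations in the reflection group of $Q$. On this torus, $a$ and $b$ act as the reflections in an even and an odd side of $Q$. Hence, if $dk\in G$ preserves $\{x,y\}$, its action on $T_{xy}$ has linear part $L(dk)=L(d)\circ k|_{\Pi_{xy}}$, where
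\begin{equation}\label{eq:linear}
L(b)e_l=\delta e_m,\qquad L(b)e_m=\delta e_l,\qquad L(a)=-L(b),\qquad L(\iota)=-\mathrm{id}.
\end{equation}

\subsection{Following a cusp}\label{sec:follow}

A \emph{flag} is an ordered pair $(x,y)$ of orthogonal vectors of $E$. It stands for the tube $T_{xy}\times[0,1]$, travelled towards $N_x$. We call a basis $(z,z')$ of $\Pi_{xy}$ \emph{positive} for this flag if $\det(x,y,z,z')>0$. Together with the direction of travel, this orients the tube. The elements of $K$ of determinant $1$ are transitive on flags. We can therefore orient $B$ so that every flag gives its tube the orientation of the cusp section.

Put
$$\kappa=\iota\,\eps_3\eps_4,\qquad B'=B/\langle\kappa\rangle.$$
By Lemma \ref{lem:free}, $B'$ is an oriented manifold with geodesic boundary, tessellated by two copies of $P$. Every element $dk\in G$ such that $k$ preserves the plane $\langle e_3,e_4\rangle$ commutes with $\kappa$, and so acts on $B'$. We only use elements of this kind.

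Suppose that boundary components of copies of $B'$ are glued in pairs by orientation-reversing elements of this kind. The result is a complete oriented hyperbolic manifold, possibly with geodesic boundary, and the cusp sections match. We follow a cusp by means of two moves:
$$(x,y)\xrightarrow{\ \gamma\ }(\gamma y,\gamma x),\qquad\qquad (x,y)\xrightarrow{\ \kappa\ }(\kappa x,\kappa y).$$
The first crosses the gluing $\gamma$ defined on $N_x$ and enters the next tube. The second only changes the name of a directed tube of $B'$.

When we first return to the initial directed tube, with its initial name, the product $\mu\in G$ of the elements used is the \emph{monodromy}. The cusp section is the mapping torus of $\mu$ on $T_{xy}$, or on $T_{xy}/\langle\kappa\rangle$ if $\kappa$ fixes $x$ and $y$. In the latter case $L(\kappa)=\mathrm{id}$, so the quotient is again a torus. In both cases the weight can be read from the rotation $L(\mu)$. In particular, \emph{the cusp is positive if $L(\mu)z=z'$ for a positive orthonormal basis $(z,z')$.}

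\section{Proofs}\label{sec:proofs}

We first deduce Theorem \ref{thm:cone} from the properties of two pieces, listed in Theorem \ref{thm:pieces}. We then construct the pieces, and finally prove Theorem \ref{thm:beyond}.

\subsection{The proof}

\begin{thm}\label{thm:pieces}
There are connected oriented hyperbolic $4$--manifolds $Z$ and $Y$ with totally geodesic boundary, tessellated by two copies and one copy of $P$ respectively, with the following properties.
\begin{enumerate}
\item The boundary of $Z$ consists of a \emph{left port} and a \emph{right port}, each with two components. The cusp section of $Z$ consists of two closed positive components, of two \emph{short} tubes for each port, with both ends on that port, and of four \emph{long} tubes joining the two ports.
\item The boundary of $Y$ is a single port, which can serve as a left or as a right port. The cusp section of $Y$ consists of one closed positive component, two short tubes and four caps.
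\item For each $j\in\{-2,-1,0,1,2\}$, a right port can be glued to a left port so that the cusps formed by short tubes alone have total weight $j$. Each long tube or cap on one side is joined, directly or through short tubes, to a long tube or cap on the other side.
\item For each $j\in\{-1,0,1\}$, the two components of a right port can be glued together so that the cusps formed by short tubes alone have total weight $j$.
\end{enumerate}
All these gluings are orientation-reversing isometries that match the cusp sections.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Reversing the orientation changes the sign of $\sigma$, so we may suppose that $0\leq s\leq2n$.

If $n=2q$, we arrange in a row a copy of $Y$, then $q-1$ copies of $Z$, then another copy of $Y$. We glue consecutive pieces as in (3), with parameters $j_1,\ldots,j_q$, and we put $j_0=0$.

If $n=2q+1$, we arrange in a row a copy of $Y$ followed by $q\geq0$ copies of $Z$. We glue consecutive pieces as in (3), with parameters $j_1,\ldots,j_q$. We close the last right port as in (4), with parameter $j_0$.

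In both cases we get a cusped hyperbolic $4$--manifold $M$ tessellated by $n$ copies of $P$, so $\chi(M)=n$. By (3), a long tube followed to the left leads to a cap of the first copy of $Y$. Hence every cusp that contains a long tube or a cap has weight $0$. Every other cusp either lies in the interior of one piece, or is formed by short tubes at one gluing. The former have total weight $n$, by (1) and (2). Thus \eqref{eq:weights} gives
$$\sigma(M)=n+j_0+j_1+\cdots+j_q.$$
The sum $j_0+\cdots+j_q$ can be any integer in $[-n,n]$, and we choose it to be $s-n$.
\end{proof}

\subsection{The construction}\label{sec:construction}

We now prove Theorem \ref{thm:pieces}. Let $\rho,\tau\in K$ be the quarter-turns
$$\rho\colon e_1\mapsto e_2\mapsto-e_1,\qquad\tau\colon e_3\mapsto e_4\mapsto-e_3,$$
each fixing the other two basis vectors. Both are odd. We use the following elements of $G$:
$$\nu=\rho\,(34),\qquad \phi=a\,\eps_1\eps_2,\qquad c=b\,\eps_1\eps_4,\qquad \theta=b\,\eps_4,\qquad h=a\,\eps_1\eps_2\,(12)\,\tau.$$
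The first three reverse the orientation, and the last two preserve it. Since moving an odd element past $a$ or $b$ exchanges these two letters, we have
\begin{equation}\label{eq:relations}
\phi^2=c^2=1,\qquad\theta^2=\iota,\qquad h^2=\kappa,\qquad\nu\phi=\iota\phi\nu,\qquad\nu=hc.
\end{equation}
For the last identity, note that $\eps_1\eps_2(12)\eps_1=\rho$ and $\tau\eps_4=(34)$.

\subsubsection*{The piece $Z$}
The manifold $B'$ has six boundary components. Four are the quotients $A_x=N_x/\langle\kappa\rangle$ with $x\in\{\pm e_1,\pm e_2\}$. The other two are isometric images of $N_{e_3}$ and $N_{e_4}$. We define $Z$ by gluing these two via $\nu\colon N_{e_3}\to N_{e_4}$. Its right port is $A_{e_1}\sqcup A_{e_2}$, and its left port is $A_{-e_1}\sqcup A_{-e_2}$.

The $24$ tubes of $B$ project to $14$ tubes of $B'$, represented by the pairs
$$\{e_3,e_4\},\quad\{-e_3,e_4\},\qquad\text{and}\qquad\{x,\rho x\},\quad\{x,e_3\},\quad\{x,e_4\}\quad(x=\pm e_1,\pm e_2).$$
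The first tube closes up in $Z$, since $(e_3,e_4)\xrightarrow{\nu}(e_3,e_4)$. The basis $(e_1,e_2)$ is positive for this flag and $L(\nu)e_1=e_2$, so this cusp is positive. The second closes up via
$$(e_3,-e_4)\xrightarrow{\ \nu\ }(-e_3,e_4)\xrightarrow{\ \kappa\ }(e_3,-e_4).$$
Here $(e_1,-e_2)$ is a positive basis and $L(\kappa\nu)e_1=-e_2$, so this cusp is positive too.

The other twelve give, for each $x$, two tubes of $Z$ joining $A_x$ to $A_{\rho x}$. One, which we call $S_x$, is $\{x,\rho x\}$. The other, $U_x$, is the union of $\{x,e_3\}$ and $\{\rho x,e_4\}$ along $\nu$. They are short for $x=\pm e_1$ and long for $x=\pm e_2$. This proves (1).

We label by $y$ the torus in which the tube $\{x,y\}$ meets $A_x$, with $-e_3$ and $-e_4$ identified with $e_3$ and $e_4$. Table \ref{tab:ends} shows where the tubes end.

\begin{table}[ht]
$$\begin{array}{l|cc|cc}
 &\text{short }S&\text{short }U&\text{long }S&\text{long }U\\ \hline
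A_{e_1}&e_2&e_3&-e_2&e_4\\
A_{e_2}&e_1&e_4&-e_1&e_3\\ \hline
A_{-e_1}&-e_2&e_3&e_2&e_4\\
A_{-e_2}&-e_1&e_4&e_1&e_3
\end{array}$$
\caption{\footnotesize The ends of the tubes on the right and left ports of $Z$.}\label{tab:ends}
\end{table}

\subsubsection*{The piece $Y$}
Since $h^2=\kappa$ has no fixed points, the group $\langle h\rangle\cong\matZ/4$ acts freely on $B$. It permutes the four copies of $P$ cyclically. So $h$ induces a free involution of $B'$, which exchanges the two boundary components glued by $\nu$.

By \eqref{eq:relations} we have $h\nu=\kappa c$ and $h=\nu c$. Hence, for $p\in N_{e_3}$, the involution sends the glued pair $\{p,\nu p\}$ to the glued pair $\{\nu cp,cp\}$. It therefore descends to $Z$, where it acts on the glued hypersurface as $c$. By Lemma \ref{lem:free}, it has no fixed points in $Z$. We define
$$Y=Z/\langle h\rangle.$$

The involution $h$ sends $\{e_3,e_4\}$ to $\{-e_3,e_4\}$, so it exchanges the two closed cusp sections of $Z$. They give one positive section in $Y$. It also exchanges $A_{e_1}$ with $A_{-e_2}$, and $A_{e_2}$ with $A_{-e_1}$, and it preserves the types $S$ and $U$. Thus it exchanges the short tubes of the two ports. It maps each long tube to itself and swaps its ends. As $h$ is free and orientation-preserving, each long tube projects to a cap.

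The projection $Z\to Y$ preserves the orientation. It identifies either port of $Z$, together with its short tubes, with $\partial Y$ and its short tubes. The ends of the long tubes correspond to the boundaries of the caps. This proves (2), and shows that it is enough to check (3) and (4) for ports of $Z$.

\subsubsection*{Joining two ports}
Let $t\in\{1,\theta^{\pm1},\tau^{\pm1}\}$. This element preserves the orientation and fixes $e_1$ and $e_2$. We glue a right port to a left port by
\begin{equation}\label{eq:junction}
\phi t\colon A_{e_1}\to A_{-e_1},\qquad\phi\colon A_{e_2}\to A_{-e_2}.
\end{equation}
The two short tubes of type $S$ always form a cusp:
$$(e_1,e_2)\xrightarrow{\ \phi t\ }(-e_2,-e_1)\xrightarrow{\ \phi^{-1}\ }(e_1,e_2).$$
Its monodromy is $t$. The basis $(e_3,e_4)$ is positive, and $L(\theta)e_3=L(\tau)e_3=e_4$ by \eqref{eq:linear}. The weight is therefore $1$ for $t=\theta,\tau$, it is $-1$ for their inverses, and it is $0$ for $t=1$.

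Suppose that $t\in\{1,\theta^{\pm1}\}$. The gluing then respects each column of Table \ref{tab:ends}. So long tubes are joined to long tubes, and the short tubes of type $U$ form a second cusp:
$$(e_1,e_3)\xrightarrow{\ \phi t\ }(e_3,-e_1)\xrightarrow{\ \nu\ }(-e_2,e_4)\xrightarrow{\ \phi^{-1}\ }(e_4,e_2)\xrightarrow{\ \nu^{-1}\ }(e_1,e_3).$$
Its monodromy is $\nu^{-1}\phi^{-1}\nu\phi t=\iota t$, and the basis $(e_4,e_2)$ is positive. For $t=\theta$ we have $\iota t=a\eps_4$ and $L(a\eps_4)e_4=e_2$, so the weight is $1$. For $t=\theta^{-1}=\iota\theta$ the linear part changes sign, so the weight is $-1$. For $t=1$ the weight is $0$.

Suppose instead that $t=\tau^{\pm1}$. The only change in the matching of the tubes is that $\phi t$ exchanges the labels $e_3$ and $e_4$. The long $U$--tube arriving at $A_{e_1}$ now continues along the short tube $U_{-e_1}$, comes back along the short tube $U_{e_1}$, and then enters the long $U$--tube at $A_{-e_1}$. The other three long tubes are joined directly to long tubes, and no second cusp is formed.

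Hence $t=\theta^{-1},\tau^{-1},1,\tau,\theta$ give total weight $-2,-1,0,1,2$ respectively. This proves (3).

\subsubsection*{Closing a port}
Let $t\in\{1,\tau^{\pm1}\}$, and glue $A_{e_1}$ to $A_{e_2}$ by the orientation-reversing element $(12)t$. The tube $S_{e_1}$ closes up via $(e_1,e_2)\xrightarrow{(12)t}(e_1,e_2)$. The linear part of its monodromy is $L(t)$, so its weight is $0$ for $t=1$ and $\pm1$ for $t=\tau^{\pm1}$.

If $t=1$, both ends of $U_{e_1}$ are glued to long tubes, by Table \ref{tab:ends}. If $t=\tau$, this tube closes up via
$$(e_1,e_3)\xrightarrow{\ (12)\tau\ }(e_4,e_2)\xrightarrow{\ \nu^{-1}\ }(e_1,e_3),$$
with monodromy $\nu^{-1}(12)\tau=\eps_2\eps_4$. If $t=\tau^{-1}$, a move $\kappa$ is inserted between the two steps, and the monodromy is $\iota\eps_2\eps_4$. The linear parts are $-\mathrm{id}$ and $\mathrm{id}$, so the weight is $0$ in both cases. This proves (4), and with it Theorem \ref{thm:pieces}. \qed

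\subsection{Beyond the cone}

We finally prove Theorem \ref{thm:beyond}. For $m\geq1$, take copies of $Z$ indexed by $\matZ/m$. Glue the right port of each copy to the left port of the next by \eqref{eq:junction}, with $t=\theta$. This gives a cusped hyperbolic $4$--manifold $R_m$ with $\chi(R_m)=2m$.

By Section \ref{sec:construction}, there are $2m$ positive cusps inside the pieces, and $2m$ positive cusps formed by short tubes. This also holds for $m=1$, since the two ports of $Z$ have distinct short tubes. It remains to follow the long tubes.

Those of type $S$ give the sequence
$$(e_1,-e_2)\xrightarrow{\ \phi\theta\ }(e_2,-e_1)\xrightarrow{\ \phi\ }(e_1,-e_2),$$
with product $\theta$. For this flag $\delta=-1$, so $L(\theta)e_3=-e_4$, and $(e_3,-e_4)$ is a positive basis. Those of type $U$ give the sequence
$$(e_1,e_4)\xrightarrow{\phi\theta}(-e_4,-e_1)\xrightarrow{\kappa}(e_4,-e_1)\xrightarrow{\nu^{-1}}(e_2,e_3)\xrightarrow{\phi}(e_3,-e_2)\xrightarrow{\nu}(e_1,e_4),$$
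with product $\nu\phi\nu^{-1}\kappa\phi\theta=\iota\kappa\theta=b\eps_3$. Here $L(b\eps_3)e_2=e_3$, and $(e_2,e_3)$ is a positive basis. Thus each of the two sequences rotates the torus by $+\pi/2$, and advances by two pieces along the ring.

If $m$ is odd, each sequence closes up after $m$ repetitions. The long tubes form two cusps, with rotation angle $m\pi/2$. For $m=4k+1$ both are positive, and so
$$\chi(R_m)=8k+2,\qquad\sigma(R_m)=4m+2=16k+6.$$
In particular $R_1$ has exactly six cusps, all of them positive.

If $m=4k+2$, each sequence closes up after $2k+1$ repetitions. The long tubes form four cusps, each going once around the ring, with rotation angle $(2k+1)\pi/2$. For even $k$ they are all positive. For odd $k$ they are all negative, and we then compose both gluings of one junction with $\iota$. Each long cusp crosses that junction once, so by \eqref{eq:linear} it becomes positive. Every other cusp crosses it twice or not at all, and keeps its monodromy because $\iota$ is a central involution. For every $k$ we thus obtain a manifold with
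$$\chi=8k+4,\qquad\sigma=4m+4=16k+12.$$
This proves Theorem \ref{thm:beyond}. \qed

\begin{thebibliography}{KRT}

\bibitem[JK]{JK} F.~E.~A. Johnson, D. Kotschick, \emph{On the signature and Euler characteristic of certain four-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{114} (1993), 431--437.

\bibitem[KM]{KM} A. Kolpakov, B. Martelli, \emph{Hyperbolic four-manifolds with one cusp}, Geom. Funct. Anal. \textbf{23} (2013), 1903--1933; arXiv:1303.6122.

\bibitem[KRT]{KRT} A. Kolpakov, S. Riolo, S.~T. Tschantz, \emph{The signature of cusped hyperbolic $4$-manifolds}, arXiv:2006.12095.

\bibitem[KS]{KS} A. Kolpakov, L. Slavich, \emph{Hyperbolic $4$-manifolds, colourings and mutations}, Proc. Lond. Math. Soc. \textbf{113} (2016), 163--184; arXiv:1507.02747.

\bibitem[LR]{LR} D.~D. Long, A.~W. Reid, \emph{On the geometric boundaries of hyperbolic $4$-manifolds}, Geom. Topol. \textbf{4} (2000), 171--178.

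\bibitem[M]{M} B. Martelli, \emph{Hyperbolic four-manifolds}, arXiv:1512.03661.

\bibitem[O]{O} M. Ouyang, \emph{Geometric invariants for Seifert fibred $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{346} (1994), 641--659.

\bibitem[RT]{RT} J.~G. Ratcliffe, S.~T. Tschantz, \emph{The volume spectrum of hyperbolic $4$-manifolds}, Experiment. Math. \textbf{9} (2000), 101--125.

\end{thebibliography}

\end{document}
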